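\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\T}{\mathrm{T}}
\newcommand{\Sp}{\mathrm{S}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\haken}{\mathbin{\lrcorner}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The kernel of the Casimir operator]{The kernel of the Casimir operator
via Bochner's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C27}
\keywords{Casimir operator, skew-symmetric torsion, Sasakian manifolds, Bochner formula}

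\begin{abstract}
Agricola and Friedrich proved that the Casimir operator of a compact
Einstein-Sasakian $5$-manifold is injective. We deduce this from one
integration by parts in a line bundle, without any spectral theory. The same
inequality yields their estimate of the spectrum, and it determines the kernel
for all Sasakian metrics with $4\le\Ric^g\le 6$. Short proofs of their theorems
on parallel torsion and on nearly parallel $\mathrm{G}_2$-manifolds are included.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Let $(M^n,g)$ be a Riemannian spin manifold and $\nabla$ a metric connection
whose torsion is a $3$-form $\T$. To these data, Agricola and Friedrich
\cite{AF} attached a Laplace type operator $\Omega$ on spinors, modelled on the
Casimir operator of a naturally reductive space. It annihilates the
$\nabla$-parallel spinors, and one would like to know when it annihilates
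nothing else. The hardest case settled in \cite{AF} is that of a compact
Einstein-Sasakian $5$-manifold. There $\Ker(\Omega)=0$ \cite[Thm 4.1]{AF},
although $\Omega$ can have negative eigenvalues, so that positivity is of no
use. We regard this as the main theorem of that paper, and our purpose is to
simplify its proof.

The original argument is also the one presented in the survey
\cite[Thm 5.8]{Srni}, and we know of no other. On a simply connected manifold,
Killing spinors trivialize two line subbundles of the spinor bundle. This
turns $\Omega$ into an operator on functions, built from the Laplacian and the
Reeb field. These two commute and are diagonalized simultaneously. The
horizontal Laplacian then gives an upper bound for the relevant Laplace
eigenvalue, which contradicts the Lichnerowicz-Obata theorem.

\smallskip\noindent
All of these steps can be replaced by a single one. We apply Bochner's formula
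directly to the $1$-form $\nabla\psi$, where $\psi$ is a section of one of the
two line bundles. If $\Omega\psi=0$, the outcome is
\[
3\,\|\psi\|^2\ \le\ \tfrac{14}{5}\,\|\psi\|^2 .
\]
The computation is no longer than the usual proof of the Lichnerowicz estimate
alone. It uses only the size of the curvature of the line bundle, and therefore
applies to non-Einstein metrics as well, where no Killing spinors exist.
Bochner's formula for line bundles is of course known. Egidi, Liu, M\"unch and
Peyerimhoff \cite{ELMP} used it to produce spectral gaps for magnetic
Laplacians, and our contribution is to observe that it decides the problem at hand.

\smallskip\noindent
We prove the known formulas that we need, so that no result of \cite{AF} is
assumed. The proof of the main theorem ends with Section~\ref{sec-sasaki}.
Afterwards we recover the eigenvalue estimate accompanying it in \cite{AF},
and we extend it to Sasakian metrics with $4\le\Ric^g\le6$. The two other
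theorems established in \cite{AF} appear below as Theorems \ref{thm-dirac} and
\ref{thm-g2}; for their proofs we claim no novelty.

\section{A review of Schr\"odinger-Lichnerowicz and Bochner type formulas}
\noindent
All manifolds are connected and without boundary. We write $|\cdot|$ for
pointwise norms and $\|\cdot\|$ for $\mathrm{L}^2$-norms. Given an orthonormal
frame $e_1,\dots,e_n$, the forms $e_{jk\ldots}=e_j\wedge e_k\wedge\ldots$ with
$j<k<\ldots$ are orthonormal, and $X\cdot X=-|X|^2$ in the Clifford algebra.
On the spinor bundle $\Sp$ we consider
\[
\nabla_X=\nabla^g_X+\tfrac14\,X\haken\T,\qquad \Delta_\T=\nabla^*\nabla,\qquad
D^{1/3}=D^g+\tfrac14\,\T ,
\]
where $\nabla^g$ is the Levi-Civita connection and $D^g$ its Dirac operator.
From Riemannian spin geometry we use the two classical identities (see \cite{Fr})
\begin{equation}\label{riem}
(D^g)^2=(\nabla^g)^*\nabla^g+\tfrac14\,\Scal^g,\qquad
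\sum_j e_j\cdot R^g(X,e_j)=-\tfrac12\,\Ric^g(X).
\end{equation}
Put $\T_j=e_j\haken\T$ and $\sigma_\T=\frac12\sum_j\T_j\wedge\T_j$.
Multiplying out monomials gives
\begin{gather}
X\cdot\T+\T\cdot X=-2\,X\haken\T, \label{anti}\\
\sum_j e_j\cdot\T_j=3\,\T,\qquad \T^2=|\T|^2-2\sigma_\T,\qquad
\sum_j\T_j^2=2\sigma_\T-3|\T|^2. \label{cliff}
\end{gather}
Throughout, we abbreviate
\[
c\ :=\ \tfrac18\,\Scal^g+\tfrac1{16}\,|\T|^2 .
\]

\begin{prop}[\cite{Bi}, \cite{FI}, \cite{AFhol}]\label{prop-SL}
If $\nabla\T=0$, then $d\T=2\sigma_\T$, $\delta\T=0$ and
\[
(D^{1/3})^2\ =\ \Delta_\T+2c-\tfrac14\,\T^2 .
\]
\end{prop}
\begin{proof}
The hypothesis reads $\nabla^g_{e_j}\T=-\frac14[\T_j,\T]$. By \eqref{anti} and
\eqref{cliff},
\[
d\T+\delta\T=\sum_je_j\cdot\nabla^g_{e_j}\T
=-\tfrac14\Big(6\,\T^2+2\sum_j\T_j^2\Big)=2\sigma_\T ,
\]
and the first two claims follow by comparing degrees. Expanding the squares, we now get
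\begin{align*}
(D^{1/3})^2&=(D^g)^2-\tfrac12\sum_j\T_j\cdot\nabla^g_{e_j}
+\tfrac12\,\sigma_\T+\tfrac1{16}\,\T^2,\\
\Delta_\T&=(\nabla^g)^*\nabla^g-\tfrac12\sum_j\T_j\cdot\nabla^g_{e_j}
-\tfrac1{16}\sum_j\T_j^2 .
\end{align*}
Subtract, and use \eqref{riem} and \eqref{cliff}.
\end{proof}

\noindent
Our second tool is the integrated Bochner formula in a line bundle (compare
\cite[Thm 4.1]{ELMP}). It is important for us that the operator norm $b$ of the
curvature is kept apart from its length $|\beta|$.

\begin{prop}\label{prop-bochner}
Let $(M^n,g)$ be compact with $\Ric^g\ge r$, and let $L$ be a hermitian line
bundle with a metric connection $\nabla$ of curvature $i\beta$. Suppose that
$|X\haken\beta|\le b\,|X|$ for all $X$. Then every smooth section $\psi$ of
$L$ satisfies
\begin{equation}\label{bochner}
(r-b)\,\|\nabla\psi\|^2\ \le\ \frac{n-1}{n}\,\|\nabla^*\nabla\psi\|^2
+\int_{M^n}|\beta|^2\,|\psi|^2 .
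\end{equation}
\end{prop}
\begin{proof}
Write $\psi_k=\nabla_k\psi$ and $\psi_{jk}=\nabla_j\psi_k$, tangent indices
being differentiated with $\nabla^g$. The Ricci identity for the $L$-valued
$1$-form $\nabla\psi$ is
\[
\sum_k(\Ric^g_{jk}+i\beta_{kj})\,\psi_k\ =\
\sum_k(\nabla_k\nabla_j\psi_k-\nabla_j\nabla_k\psi_k).
\]
The hermitian matrix on the left is at least $r-b$. Pairing with $\psi_j$,
summing and integrating by parts, we find
\[
(r-b)\,\|\nabla\psi\|^2\ \le\ \|\nabla^*\nabla\psi\|^2
-\int_{M^n}\sum_{j,k}\langle\psi_{jk},\psi_{kj}\rangle .
\]
Since $\sum_k\psi_{kk}=-\nabla^*\nabla\psi$ and
$\psi_{jk}-\psi_{kj}=i\beta_{jk}\psi$, the last integrand equals
\[
\sum_{j,k}|\psi_{jk}|^2-\sum_{j<k}|\psi_{jk}-\psi_{kj}|^2\ \ge\
\frac1n\,|\nabla^*\nabla\psi|^2-|\beta|^2|\psi|^2. \qedhere
\]
\end{proof}

\section{The Casimir operator of a connection with parallel torsion}

\begin{dfn}[\cite{AF}]
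The \emph{Casimir operator} of $(M^n,g,\nabla)$ is
\[
\Omega\ :=\ (D^{1/3})^2+\tfrac18\,(d\T-2\sigma_\T)+\tfrac14\,\delta\T-c .
\]
\end{dfn}

\noindent
From now on, assume that $\nabla\T=0$. Proposition~\ref{prop-SL} then gives
\begin{equation}\label{omega}
\Omega\ =\ (D^{1/3})^2-c\ =\ \Delta_\T+c-\tfrac14\,\T^2 .
\end{equation}
As a parallel symmetric endomorphism, $\T$ splits $\Sp$ orthogonally into
parallel eigenbundles $\Sp_\mu$ with constant eigenvalues $\mu$. By
\eqref{omega}, both $\Omega$ and $(D^{1/3})^2$ preserve this splitting. Nothing
more is needed for the main theorem, but we record two consequences.

\begin{prop}[{\cite[Prop.~3.1]{AF}}]\label{prop-parallel}
If $\nabla\T=0$, then $\Ker(\nabla)\subset\Ker(\Omega)$.
\end{prop}
\begin{proof}
We have $D^{1/3}=\sum_je_j\cdot\nabla_{e_j}-\frac12\T$. If $\psi$ is parallel,
so is $\T\cdot\psi$, whence $(D^{1/3})^2\psi=\frac14\T^2\cdot\psi$. The two
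expressions \eqref{omega} for $\Omega\psi$ are thus negatives of each other.
\end{proof}

\begin{thm}[{\cite[Thm 3.1]{AF}}]\label{thm-dirac}
If $M^n$ is compact and $\nabla\T=0$, then $\Ker(D^{1/3})$ is invariant under
$\T$ and $D^g$. It vanishes unless $-\mu/4\in\mathrm{Spec}(D^g)$ for some
eigenvalue $\mu$ of $\T$.
\end{thm}
\begin{proof}
The symmetric operator $D^{1/3}$ has the same kernel as its square, and the
square commutes with $\T$. On this kernel, $D^g=-\T/4$.
\end{proof}

\section{The Casimir operator of $5$-dimensional Einstein-Sasakian manifolds}
\label{sec-sasaki}\noindent
Let $M^5$ be a compact Sasakian spin manifold with contact form $\eta$ and Reeb
field $\xi$. Its characteristic connection $\nabla$ has parallel torsion, given
in an adapted frame with $e_5=\xi$ by (see \cite[Section 7]{FI})
\[
\T=\eta\wedge d\eta,\qquad d\eta=2\,(e_{12}+e_{34}),\qquad |\T|^2=8 .
\]
The commuting elements $e_{12}$ and $e_{34}$ decompose the spin module into
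four lines, on which they and $\xi$ act by $\pm i$. The two lines with
$e_{12}=-e_{34}$ span $\Sp_0$, and the other two are $\Sp_4$ and $\Sp_{-4}$.
Each of $e_1,\dots,e_4$ anticommutes with exactly one of $e_{12},e_{34}$ and
commutes with the other. Hence vectors orthogonal to $\xi$ map $\Sp_{\pm4}$
into $\Sp_0$.

Fix $\eps=\pm1$ and put $L:=\Sp_{4\eps}$. We need the curvature $i\beta$ of
$\nabla$ in this line bundle. For $\psi\in L$, equation \eqref{anti} gives
\begin{equation}\label{XT}
(X\haken\T)\cdot\psi\ =\ -2\eps\,\big(X+\eta(X)\,\xi\big)\cdot\psi .
\end{equation}
Therefore the metric connection $\hn_X:=\nabla^g_X-\frac\eps2X$ of $\Sp$
preserves $L$, and
\begin{equation}\label{compare}
\nabla_X\ =\ \hn_X-\tfrac\eps2\,\eta(X)\,\xi\ =\ \hn_X\pm\tfrac i2\,\eta(X)
\qquad\text{on } L .
\end{equation}
The curvature of $\hn$ is $\hR(X,Y)=R^g(X,Y)+\frac14(X\cdot Y-Y\cdot X)$. From
\eqref{riem} and $\sum_je_j\cdot X\cdot e_j=3X$ we obtain
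\begin{equation}\label{contract}
\sum_je_j\cdot\hR(X,e_j)\ =\ 2X-\tfrac12\,\Ric^g(X).
\end{equation}
Now let $M^5$ be Einstein, i.e., $\Ric^g=4g$. On $L$ we have $\hR=i\gamma$ for
a real $2$-form $\gamma$, and \eqref{contract} says that the vector
$X\haken\gamma$ annihilates $L$. Non-zero real vectors act invertibly, so
$\gamma=0$. By \eqref{compare},
\begin{equation}\label{beta}
\beta\ =\ \pm\tfrac12\,d\eta\ =\ \pm(e_{12}+e_{34}).
\end{equation}

\medskip\noindent
The kernel can now be read off. Since $\Scal^g=20$, we have $c=3$, and
\eqref{omega} becomes
\[
\Omega=\Delta_\T+3\quad\text{on }\Sp_0,\qquad\qquad
\Omega=\Delta_\T-1\quad\text{on }\Sp_{\pm4}.
\]
The first operator is positive. If a section $\psi$ of $L$ solves
$\Omega\psi=0$, then $\|\Delta_\T\psi\|=\|\nabla\psi\|=\|\psi\|$. Inequality
\eqref{bochner}, with $r=4$, $b=1$ and $|\beta|^2=2$, reads
\[
3\,\|\psi\|^2\ \le\ \tfrac45\,\|\psi\|^2+2\,\|\psi\|^2 .
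\]
Hence $\psi=0$, and the main theorem is proved.

\begin{thm}[{\cite[Thm 4.1]{AF}}]\label{thm-main}
On every compact $5$-dimensional Einstein-Sasakian spin manifold,
$\Ker(\Omega)=0$.
\end{thm}

\begin{NB}
The flatness of $\hn$ on $L$ is the local fact behind the construction of
Killing spinors by Friedrich and Kath \cite{FKa}. Formulas \eqref{compare} and
\eqref{beta} are stated in \cite{AF}, but the proof given there makes no use of
\eqref{beta}.
\end{NB}

\section{Two complements: The spectral gap and non-Einstein metrics}
\noindent
Let $M^5$ still be Einstein, and let $\Omega\psi=\lambda\psi$ with $\psi\neq0$.
We may treat the components of $\psi$ separately. In $\Sp_0$ we have
$\lambda\ge3$. In $L$, put $\hD=\hn^*\hn$. Since $\mathrm{div}(\xi)=0$, formula
\eqref{compare} turns the eigenvalue equation into
\[
\big(\lambda+\tfrac34\big)\,\psi\ =\ \hD\psi\mp i\,\hn_\xi\psi .
\]
For the flat connection $\hn$, inequality \eqref{bochner} says
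$\|\hD\psi\|\ge\sqrt5\,\|\hn\psi\|$. We take the $\mathrm{L}^2$-product of the
equation with $\hD\psi$ and obtain
\[
\big(\lambda+\tfrac34\big)\,\|\hn\psi\|^2\ \ge\
\|\hD\psi\|\,\big(\|\hD\psi\|-\|\hn\psi\|\big)\ \ge\ (5-\sqrt5)\,\|\hn\psi\|^2 .
\]
The sections of $L$ with $\hn\psi=0$ are Riemannian Killing spinors, and they
solve the equation with $\lambda=-3/4$. If $M^5$ is simply connected, flatness
shows that they form a line for each $\eps$. This is the estimate stated after
Theorem 4.1 of \cite{AF}.

\begin{prop}
On a compact $5$-dimensional Einstein-Sasakian spin manifold, every eigenvalue
$\lambda\neq-3/4$ of $\Omega$ is at least $17/4-\sqrt5$. The kernel of
$\Omega+3/4$ is spanned by the sections of $\Sp_{\pm4}$ with
$\nabla^g_X\psi=\pm\frac12X\cdot\psi$. It has dimension two if $M^5$ is simply
connected.
\end{prop}

\noindent
We now weaken the Einstein condition to $4\le\Ric^g\le6$. Then $c\ge3$, so
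$\Omega$ remains positive on $\Sp_0$. On $L$ we have
\[
\Omega=\Delta_\T-\kappa,\qquad \kappa:=\tfrac18\,(28-\Scal^g),
\]
where the function $\kappa$ need not be constant. By \eqref{compare},
$i\beta(X,Y)=\hR(X,Y)-\frac\eps2\,d\eta(X,Y)\,\xi$ on $L$. Put
$X^h=X-\eta(X)\xi$ and note that $(X\haken d\eta)\cdot\xi=X^h\haken\T$.
Equations \eqref{contract} and \eqref{XT} yield, for $\psi\in L$,
\[
i\,(X\haken\beta)\cdot\psi=B(X)\cdot\psi,\qquad
B(X):=2X+X^h-\tfrac12\,\Ric^g(X),
\]
and hence $|X\haken\beta|=|B(X)|$. Every Sasakian $5$-manifold satisfies
$\Ric^g(\xi)=4\xi$. The symmetric endomorphism $B$ therefore vanishes on $\xi$
and equals $\frac12(6-\Ric^g)$ on $\xi^\perp$. Thus $0\le B\le1$ and
$\mathrm{tr}\,B=4\kappa$. It follows that we may take $b=1$ again, and that
\[
0\le\kappa\le1,\qquad |\beta|^2=\tfrac12\,\mathrm{tr}\,B^2\le2\kappa .
\]
If $\Delta_\T\psi=\kappa\psi$, then $\|\nabla\psi\|^2=\int\kappa|\psi|^2$, and
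\eqref{bochner} gives
\[
3\,\|\nabla\psi\|^2\ \le\ \int_{M^5}\big(\tfrac45\,\kappa^2+2\kappa\big)|\psi|^2
\ \le\ \tfrac{14}5\,\|\nabla\psi\|^2 .
\]
So $\psi$ is parallel and $\kappa\psi=0$. If $\psi\neq0$, then $\kappa$
vanishes identically, and so does $B$. Together with
Proposition~\ref{prop-parallel}, this proves:

\begin{thm}
Let $M^5$ be a compact Sasakian spin manifold with $4\le\Ric^g\le6$. Then
$\Ker(\Omega)=\Ker(\nabla)$, and this space is zero unless
$\Ric^g=6g-2\,\eta\otimes\eta$.
\end{thm}

\noindent
Parallel spinors on the exceptional manifolds are studied in \cite[Thm 7.3]{FI}.

\section{The Casimir operator of nearly parallel $\mathrm{G}_2$-manifolds}
\noindent
Let $(M^7,g,\omega^3)$ be a compact $\mathrm{G}_2$-manifold with
$d\omega^3=-a*\omega^3$ for a constant $a$. The data of its characteristic
connection are (see \cite{FI}, \cite{FKMS})
\[
\T=-\tfrac a6\,\omega^3,\qquad\nabla\T=0,\qquad
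|\T|^2=\tfrac7{36}\,a^2,\qquad\Scal^g=\tfrac{21}8\,a^2 ,
\]
and $\omega^3$ acts on spinors with the eigenvalues $-7$ and $1$. Let $\Pi$ be
the orthogonal projection onto the second eigenbundle. We have
$c=\frac{49}{144}a^2$, while $\frac14\T^2$ takes the values $\frac{49}{144}a^2$
and $\frac1{144}a^2$ on the two eigenbundles. Formula \eqref{omega} becomes
\[
\Omega\ =\ \nabla^*\nabla+\tfrac13\,a^2\,\Pi .
\]
Hence $\Omega\psi=0$ forces $\nabla\psi=0$ and $a\,\Pi\psi=0$. The opposite
inclusion is Proposition~\ref{prop-parallel}, and we arrive at:

\begin{thm}[{\cite[Thm 7.1]{AF}}]\label{thm-g2}
On a compact nearly parallel $\mathrm{G}_2$-manifold,
$\Ker(\Omega)=\Ker(\nabla)$, and every spinor in this space satisfies
$\T\cdot\psi=\frac76\,a\,\psi$.
\end{thm}

\begin{NB}
The proof in \cite{AF} goes through Friedrich's estimate for $D^g$ and its
limiting case. The shorter argument above is the one that \cite{AF} applies to
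nearly K\"ahler manifolds. It amounts to the equality case of the universal
eigenvalue estimate in \cite{AFK} and \cite[Thm 2.3]{ABK}.
\end{NB}

\end{document}
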